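\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dr}{\,\mathrm{d}r}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{An elementary proof of regularity for the geometrically nonlinear
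flat Cosserat membrane shell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Gastel and Neff that all weak
solutions $(m,R)\in W^{1,2}(\omega,\R^3\times\SO(3))$ of the flat Cosserat
membrane shell equations are smooth in the interior. The balance of forces and
of angular momentum on discs, together with Wirtinger's inequality, shows that
the circular means of the microrotation $R$ converge locally uniformly. Hence
$R$ is continuous. Hole filling gives H\"older continuity, and linear Schauder
theory gives smoothness. No gauge transformation, Hodge decomposition, Hardy
space, $L^p$-theory or regularity theorem for harmonic maps is used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Regularity background and the problem}

The subject of this note is a two-dimensional elliptic system of harmonic map
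type from the theory of Cosserat shells. For a deformation
$m\in W^{1,2}(\omega,\R^3)$ and a field of rotations
$R\in W^{1,2}(\omega,\SO(3))$ on a domain $\omega\subset\R^2$, it reads
\begin{align}
  \Div S(\D m,R)&=0,\label{EL1}\\
  \Delta R-\Omega_R\cdot\D R-\skw\big(\D m\circ S(\D m,R)\big)R&=0.\label{EL2}
\end{align}
The stress $S$ is affine in $\D m$, the product $\circ$ is bilinear, and
$\Omega_R=\D R\,R^T$; see Section \ref{sec:EL}. Gastel and Neff \cite{GN} proved
that every weak solution is smooth in $\omega$. We reprove their theorem, under
the same hypotheses, by elementary means.

Without its last term, \eqref{EL2} describes harmonic maps into $\SO(3)$.
Harmonic maps on planar domains were shown to be smooth by Morrey \cite{Mor}
if they minimize energy, and by H\'elein \cite{He1,He3} if they are merely weak
solutions. The obstacle is that the nonlinearity lies only in $L^1$. For spheres
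and other homogeneous targets, H\'elein \cite{He1,He2} overcame it by combining
Wente's lemma \cite{We} with a conservation law, found for spheres by Shatah
\cite{Sh} and Chen \cite{Ch} among others. Rivi\`ere \cite{Ri} later treated all
antisymmetric potentials by a change of gauge. For spheres, Chang, Wang and Yang
\cite{CWY} replaced compensation estimates by linear $L^p$-theory and a decay
iteration at small energy. Di Fratta \cite{DF} has recently extended their
approach to systems with sources in $L^q$, $q>1$.

In \eqref{EL2}, the coupling term is a second term which a priori lies only in
$L^1$. To apply \cite{DF}, one would first need a further $L^p$-estimate for
$\D m$, of Meyers' type \cite{Me}. The proof in \cite{GN} follows Rivi\`ere and
Struwe \cite{Ri,RS} instead. It uses a Coulomb gauge, two Hodge decompositions,
an estimate resting on Hardy--BMO duality \cite{CLMS}, and a coupled iteration
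of Morrey norms. After that, it needs gradient bounds from harmonic map theory
\cite{Mos} to get past H\"older continuity.

Our proof starts from the fact that the whole of \eqref{EL2}, coupling term
included, is a conservation law:
\[
  \Div\Big(\D R\,R^T-\tfrac12\skw(m\otimes S)\Big)=0 .
\]
This is used twice. First, integrating it and \eqref{EL1} over discs shows that
the mean $[R]_r$ of $R$ over the circle $\partial B_r$ satisfies
\[
  \Big|\frac{\mathrm d}{\mathrm dr}[R]_r\Big|
  \le C\int_{\partial B_r}\big(1+|\D m|^2+|\D R|^2\big)\,\mathrm ds .
\]
The right-hand side is integrable in $r$, and so $R$ is continuous. No smallness
assumption is involved, and H\"older continuity then follows by one hole
filling argument. Second, once $R$ is H\"older continuous, the conservation
law is a \emph{linear} elliptic system for $R$ in divergence form. Schauder
theory applies to it directly, and no term of quadratic growth remains.

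Each ingredient has a history. The computation on circles is the one behind the
elementary proof of Wente's lemma, see Brezis and Coron \cite{BC}. Donaldson
\cite[Section 7.3]{Do} uses Wente's lemma, proved by averaging over circles, to
explain H\'elein's theorem for unitary groups, and this is the closest model
for our continuity proof. We apply the computation to $R$ itself and to the
moment of the stress, with no auxiliary Poisson problem. That $\Div S=0$ gives
the coupling term a div-curl structure was observed in \cite{GN}. Hole filling
is due to Widman \cite{Wi}, and its use for solutions of small oscillation is
classical, cf.\ \cite{HW}. Our contribution is to put these ideas together so
that, apart from basic facts on Sobolev functions, only two textbook results
are needed: Morrey's growth criterion and the linear Schauder theorem.

\subsection{Engineering background}

In a Cosserat continuum \cite{Co}, each material point carries an orthonormal
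frame that can rotate independently of the deformation. For a shell, $m$
describes the midsurface and $R$ the frame. The flat model goes back to Neff
\cite{Ne}, and its relation to the three-dimensional theory is explained in
\cite{GN}. The conservation law above is the classical balance of angular
momentum, in which the couple stress and the moment of the force stress appear
together. For three-dimensional bodies, weak solutions can be singular, and
partial regularity was proved by Gastel \cite{Ga} and by Li and Wang
\cite{LW}. The latter use the symmetry of $\SO(3)$ in H\'elein's manner, for
a choice of moduli that makes the coupling term linear.

Section \ref{sec:not} fixes the notation. In Section \ref{sec:EL} we state the
equations precisely and derive the conservation law. Section \ref{sec:reg}
contains the theorem, its proof, and the extension to body forces.

\section{Notation}\label{sec:not}

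Vectors and matrices carry the Euclidean product $\ip XY=\tr(XY^T)$ and its
norm. We write $a\otimes b=ab^T$, $\sym X=\frac12(X+X^T)$,
$\skw X=\frac12(X-X^T)$ and $\dev X=X-\frac13\tr(X)\id$. A $3\times2$ matrix $\xi$
is identified with its pair of columns. The matrix $(\xi|0)\in\R^{3\times3}$ is
obtained by appending a zero column, and $\pi_{12}$ deletes the third column of
a $3\times3$ matrix. For a pair $V=(V_1,V_2)$ of vector- or matrix-valued
functions, $\Div V=\partial_1V_1+\partial_2V_2$.

The mean of $u$ over a set $T$ is $u_T$. Given a center $x_0$, we write
$B_r=B_r(x_0)$ and use polar coordinates $x=x_0+r\nu$ with
$\nu=(\cos\vartheta,\sin\vartheta)$. We set
\[
  [u]_r:=\frac1{2\pi}\int_0^{2\pi}u(x_0+r\nu)\,\mathrm d\vartheta,
  \qquad V_\nu:=\nu_1V_1+\nu_2V_2 .
\]
Positive constants $c$, $C$ may change from line to line. Except in Section
\ref{sec:forces}, they depend only on the moduli $\mu,\mu_c,\kappa$ below.

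\section{The Euler--Lagrange equations in divergence form}\label{sec:EL}

Let $\mu,\mu_c,\kappa>0$ be arbitrary, and let
\[
  \Pj X:=\sqrt\mu\,\dev\sym X+\sqrt{\mu_c}\,\skw X+\frac{\sqrt\kappa}3\tr(X)\,\id .
\]
This operator is self-adjoint on $\R^{3\times3}$, with eigenvalues
$\sqrt\mu,\sqrt{\mu_c},\sqrt\kappa$. Equations \eqref{EL1}--\eqref{EL2} are the
Euler--Lagrange equations of the shell energy
\[
  \int_\omega\big|\Pj\big(R^T(\D m|0)-J\big)\big|^2+|\D R|^2\dx,
  \qquad J:=\operatorname{diag}(1,1,0).
\]
As in \cite{GN}, the quantities appearing in them are
\begin{gather*}
  S(\xi,R):=\pi_{12}\big(2R\,\Pj^2(R^T(\xi|0)-J)\big),\qquad
  \xi\circ\zeta:=\tfrac12\,\xi\zeta^T,\\
  (\Omega_R)_i:=-R\,\partial_iR^T,\qquad
  \Omega_R\cdot\D R:=\sum_{i=1}^2(\Omega_R)_i\,\partial_iR .
\end{gather*}
We abbreviate $S=S(\D m,R)$ and $\Omega=\Omega_R$. Differentiating $RR^T=\id$
gives
\begin{equation}\label{Om}
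  \Omega_i=\partial_iR\,R^T=-\Omega_i^T,\qquad \partial_iR=\Omega_iR .
\end{equation}
All we need to know about the stress is that
\begin{equation}\label{LR}
  S(\xi,R)=L_R\,\xi-F_R,\qquad \ip{L_R\,\xi}{\xi}\ge c\,|\xi|^2,
\end{equation}
where the linear map $L_R$ and the matrix $F_R$ depend polynomially on
$R\in\SO(3)$. The inequality holds because
$\ip{L_R\,\xi}{\xi}=2|\Pj(R^T(\xi|0))|^2\ge2\min\{\mu,\mu_c,\kappa\}|\xi|^2$.

A \emph{weak solution} is a pair $(m,R)\in W^{1,2}(\omega,\R^3\times\SO(3))$
satisfying \eqref{EL1}--\eqref{EL2} in the sense of distributions. For such a
pair we put
\[
  e:=1+|\D m|^2+|\D R|^2\in L^1_\loc(\omega).
\]
From \eqref{LR}, Young's inequality and \eqref{EL2}, we get the pointwise bounds
\begin{equation}\label{bounds}
  |S|^2\le Ce,\qquad \ip S{\D m}+|\D R|^2\ge ce-C,\qquad |\Delta R|\le Ce .
\end{equation}
By mollification and dominated convergence, \eqref{EL1} may be tested with any
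compactly supported map in $W^{1,2}$, and \eqref{EL2} with any compactly
supported map in $W^{1,2}\cap L^\infty$.

\begin{lemma}[balance of angular momentum]\label{lem:cons}
Let $(m,R)$ be a weak solution, and let
$N_i:=\frac12\skw(m\otimes S_i)\in L^1_\loc(\omega)$. Then
\begin{equation}\label{cons}
  \Div(\Omega-N)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Om}, $\partial_iR\,\partial_iR^T=\Omega_i\Omega_i^T=-\Omega_i\,\partial_iR\,R^T$.
Hence the product rule and \eqref{EL2} give
\[
  \Div\Omega=\Delta R\,R^T+\sum_i\partial_iR\,\partial_iR^T
  =(\Delta R-\Omega\cdot\D R)R^T=\skw(\D m\circ S).
\]
The product rule and \eqref{EL1} give
\[
  \Div N=\tfrac12\skw\sum_i\partial_im\otimes S_i=\skw(\D m\circ S).
\]
Both identities hold in the sense of distributions. Indeed, the first amounts
to testing \eqref{EL2} with $\Psi R$, and the second to testing \eqref{EL1} with
$\Psi m$, where $\Psi\in C_c^\infty(\omega,\R^{3\times3})$.
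\end{proof}

\section{Regularity}\label{sec:reg}

We now prove the main theorem of \cite{GN}.

\begin{theorem}[interior regularity]\label{main}
Let $\mu,\mu_c,\kappa>0$. If $(m,R)\in W^{1,2}(\omega,\R^3\times\SO(3))$ is a
weak solution of \eqref{EL1}--\eqref{EL2}, then $m$ and $R$ are of class
$C^\infty$ in $\omega$.
\end{theorem}

\subsection{H\"older regularity}

We use two standard lemmas. The first is the divergence theorem and
Wirtinger's inequality, stated for almost every circle.

\begin{lemma}\label{lem:circ}
\begin{enumerate}
\item[(i)] If $V\in L^1(B_\rho)$ and $\Div V=g\in L^1(B_\rho)$, then
$2\pi r\,[V_\nu]_r=\int_{B_r}g\dx$ for almost all $r\in(0,\rho)$.
\item[(ii)] If $u\in W^{1,2}(B_\rho)$, then $r\mapsto[u]_r$ belongs to
$W^{1,1}_\loc(0,\rho)$, and for almost all $r\in(0,\rho)$,
\[
  \frac{\mathrm d}{\mathrm dr}[u]_r=[\partial_ru]_r,\qquad
  \big[\,|u-[u]_r|^2\big]_r\le r^2\big[\,|\D u|^2\big]_r .
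\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(0,\rho)$, the function
$x\mapsto\int_{|x-x_0|}^\rho\psi(r)\dr$ lies in $C_c^\infty(B_\rho)$. Testing
$\Div V=g$ with it gives
$\int_0^\rho\psi(r)\big(2\pi r[V_\nu]_r-\int_{B_r}g\dx\big)\dr=0$, which is (i).
In polar coordinates, $u$ is of class $W^{1,2}$ away from $r=0$, and
$|\partial_\vartheta u|\le r|\D u|$. So (ii) follows from Fubini's theorem and
Wirtinger's inequality for $2\pi$-periodic functions.
\end{proof}

The second is Morrey's Dirichlet growth criterion, see
\cite[Theorem 5.7]{GM}.

\begin{lemma}\label{lem:Mor}
Let $u\in W^{1,2}(B_{2\rho}(y))$ and $\beta\in(0,1)$. If there is $K$ with
$\int_{B_r(x_0)}|\D u|^2\dx\le Kr^{2\beta}$ for all $x_0\in B_\rho(y)$ and
$0<r\le\rho$, then $u\in C^{0,\beta}_\loc(B_\rho(y))$.
\end{lemma}

The critical nonlinearity is dealt with in the following proposition.

\begin{proposition}[continuity]\label{prop:cont}
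If $(m,R)$ is a weak solution, then $R$ has a continuous representative.
\end{proposition}

\begin{proof}
Let $B_\rho=B_\rho(x_0)\Subset\omega$. The following holds for almost all
$r\in(0,\rho)$. Lemma \ref{lem:circ}(i), applied to \eqref{EL1} and to
\eqref{cons}, gives $[S_\nu]_r=0$ and $[\Omega_\nu]_r=[N_\nu]_r$. By the first
identity, we may subtract a constant from $m$ in the second, and so
\[
  [\Omega_\nu]_r=\tfrac12\skw\big[(m-[m]_r)\otimes S_\nu\big]_r .
\]
Since $\partial_rR=\Omega_\nu R$, it follows that
\begin{align*}
  \frac{\mathrm d}{\mathrm dr}[R]_r
  &=\big[\Omega_\nu(R-[R]_r)\big]_r+[\Omega_\nu]_r\,[R]_r\\
  &=\big[\Omega_\nu(R-[R]_r)\big]_r
    +\tfrac12\Big(\skw\big[(m-[m]_r)\otimes S_\nu\big]_r\Big)[R]_r .
\end{align*}
Each term contains a factor with mean zero on the circle. Using
$|[R]_r|\le\sqrt3$, the Cauchy--Schwarz inequality, Lemma \ref{lem:circ}(ii)
and \eqref{bounds}, we obtain
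\begin{equation}\label{key}
  \Big|\frac{\mathrm d}{\mathrm dr}[R]_r\Big|
  \le r\big[|\D R|^2\big]_r+Cr\big[|\D m|^2\big]_r^{1/2}\big[|S|^2\big]_r^{1/2}
  \le Cr\,[e]_r .
\end{equation}
Integration in $r$ gives $|[R]_s-[R]_t|\le C\int_{B_\rho}e\dx$ for almost all
$s,t\in(0,\rho)$. The mean over a disc is a weighted average of the means over
concentric circles. Therefore
\begin{equation}\label{osc}
  \big|R_{B_s(x_0)}-R_{B_t(x_0)}\big|\le C\int_{B_\rho(x_0)}e\dx
  \qquad\text{for all }s,t\in(0,\rho].
\end{equation}
As $e\in L^1_\loc$, the right-hand side tends to $0$ as $\rho\to0$, locally
uniformly in $x_0$. Thus the continuous functions $x_0\mapsto R_{B_s(x_0)}$
converge locally uniformly as $s\to0$. By Lebesgue's differentiation theorem,
their limit equals $R$ almost everywhere.
\end{proof}

\begin{remark}
This is where we need $\omega$ to be two-dimensional. Wirtinger's inequality
supplies exactly one factor $r$ in \eqref{key}, and
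$r\dr\,\mathrm d\vartheta$ is the area element.
\end{remark}

\begin{proposition}[H\"older continuity]\label{prop:hoel}
There is $\beta\in(0,1)$ such that every weak solution $(m,R)$ belongs to
$C^{0,\beta}_\loc(\omega)$.
\end{proposition}

\begin{proof}
Fix $y\in\omega$, and let $\delta>0$ be a constant to be chosen below. By
Proposition \ref{prop:cont}, there is a disc $U=B_{2\rho}(y)\Subset\omega$ on
which the oscillation of $R$ is at most $\delta$. For any disc
$B_{2r}=B_{2r}(x_0)\subset U$, let $T:=B_{2r}\setminus B_r$. Take
$\eta\in C_c^\infty(B_{2r},[0,1])$ with $\eta=1$ on $B_r$ and $|\D\eta|\le2/r$.

We test \eqref{EL1} with $\eta(m-m_T)$ and \eqref{EL2} with $\eta(R-R_T)$, and
add the results. Since $|R-R_T|\le\delta$ on $U$, we find
\begin{align*}
  \int\eta\big(\ip S{\D m}+|\D R|^2\big)\dx
  &\le\frac2r\int_T\big(|S||m-m_T|+|\D R||R-R_T|\big)\dx
     +\delta\int\eta|\Delta R|\dx\\
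  &\le C\int_Te\dx+C\delta\int\eta e\dx .
\end{align*}
The last step uses \eqref{bounds} and Poincar\'e's inequality
$\|u-u_T\|_{L^2(T)}\le Cr\|\D u\|_{L^2(T)}$ on the annulus. By \eqref{bounds},
the left-hand side is at least $c\int\eta e\dx-C|B_{2r}|$, and
$|B_{2r}|=\frac43|T|\le\frac43\int_Te\dx$. Hence
\[
  \int\eta e\dx\le C_0\int_Te\dx+C_0\delta\int\eta e\dx
\]
with $C_0=C_0(\mu,\mu_c,\kappa)$. The choice $\delta:=1/(2C_0)$ yields
$\int_{B_r}e\dx\le2C_0\int_Te\dx$. We fill the hole by adding
$2C_0\int_{B_r}e\dx$ to both sides, and get
\[
  \int_{B_r}e\dx\le\theta\int_{B_{2r}}e\dx,\qquad\theta:=\frac{2C_0}{2C_0+1}<1 .
\]
Choose $\beta\in(0,1)$ with $4^{-\beta}\ge\theta$. Iterating, we have
$\int_{B_r(x_0)}e\dx\le(2r/\rho)^{2\beta}\int_Ue\dx$ for all $x_0\in B_\rho(y)$
and $0<r\le\rho$. Now Lemma \ref{lem:Mor} applies to $m$ and $R$.
\end{proof}

\subsection{Higher regularity}

We quote the interior Schauder theorem for linear systems in divergence form,
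see \cite[Theorems 5.19 and 5.20]{GM}. It does not require symmetric
coefficients.

\begin{lemma}\label{lem:Sch}
Let $U\subset\R^2$ be open, $k\in\{0,1,2,\dots\}$ and $\beta\in(0,1)$. Suppose
that $u\in W^{1,2}_\loc(U,\R^n)$ is a weak solution of
$\Div(A(x)\D u)=\Div F$, where $A,F\in C^{k,\beta}_\loc(U)$. If there is
$\lambda>0$ with $\ip{A(x)\xi}{\xi}\ge\lambda|\xi|^2$ for all $x\in U$ and
$\xi\in\R^{n\times2}$, then $u\in C^{k+1,\beta}_\loc(U)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $y\in\omega$, let $Q:=R(y)$, and choose a neighbourhood $U$ of $y$ on which
$|R-Q|\le\frac12$. We use \eqref{LR} in \eqref{EL1}, and multiply \eqref{cons}
from the right by the constant matrix $Q$. This gives
\begin{equation}\label{lin}
  \Div(L_R\,\D m)=\Div F_R,\qquad
  \sum_i\partial_i\big(\partial_iR\;R^TQ\big)=\sum_i\partial_i(N_iQ).
\end{equation}
We read these as linear systems for $m$ and for $R$, with coefficients
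$\xi\mapsto L_R\,\xi$ and $(X_1,X_2)\mapsto(X_1R^TQ,X_2R^TQ)$. The first is
elliptic by \eqref{LR}. The second is elliptic on $U$, because
$|R^TQ-\id|=|Q-R|\le\frac12$ implies
\[
  \ip{XR^TQ}{X}\ge\tfrac12|X|^2\qquad\text{for all }X\in\R^{3\times3}.
\]

Suppose that $R\in C^{k,\beta}_\loc(U)$, which is true for $k=0$ by
Proposition \ref{prop:hoel}. Lemma \ref{lem:Sch}, applied to the first system,
gives $m\in C^{k+1,\beta}_\loc(U)$. Then $S$ and $N$ are in
$C^{k,\beta}_\loc(U)$. Lemma \ref{lem:Sch}, applied to the second system, now
gives $R\in C^{k+1,\beta}_\loc(U)$. By induction, $m$ and $R$ are smooth in $U$.
\end{proof}

\subsection{Body forces}\label{sec:forces}

Gastel and Neff also allow an external force $f$ in \eqref{EL1}. They obtain
H\"older continuity for $f\in W^{1,2}$ and smoothness for $f\in C^\infty$. Our
argument recovers both statements.

\begin{corollary}
Let $(m,R)\in W^{1,2}(\omega,\R^3\times\SO(3))$ be a weak solution of
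$\Div S=f$ and \eqref{EL2}. If $f\in L^p_\loc(\omega,\R^3)$ for some $p>2$, then
$m$ and $R$ are locally H\"older continuous. If $f$ is smooth, so are $m$ and
$R$.
\end{corollary}

\begin{proof}
We work on a disc $B\Subset\omega$. Let $\mathcal F$ be the gradient of the
Newtonian potential of $f\chi_B$, so that $\Div\mathcal F=f$ in $B$. It is
bounded by H\"older's inequality, and it is smooth in $B$ if $f$ is. The field
$\widetilde S:=S-\mathcal F$ is divergence free and satisfies \eqref{bounds},
with constants now also depending on $\|\mathcal F\|_{L^\infty}$. If $N$ is
defined with $\widetilde S$ in place of $S$, the proof of Lemma
\ref{lem:cons} gives
\[
  \Div(\Omega-N)=g:=\skw(\D m\circ\mathcal F)\in L^2(B).
\]
By Lemma \ref{lem:circ}(i), $|[\Omega_\nu]_r-[N_\nu]_r|\le C\|g\|_{L^2(B)}$.
This adds $C\rho\|g\|_{L^2(B)}$ to the right-hand side of \eqref{osc}, so $R$ is
still continuous. The proof of Proposition \ref{prop:hoel} applies verbatim to
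$\widetilde S$.

For smooth $f$, the right-hand sides in \eqref{lin} acquire the terms
$\Div\mathcal F$ and $gQ$. Once $m\in C^{k+1,\beta}_\loc$, we have
$g\in C^{k,\beta}_\loc$. Integrating in $x_1$ on a small square, we can write
$gQ=\partial_1G$ with $G\in C^{k,\beta}_\loc$, and the induction goes through as
before.
\end{proof}

\section{Conclusion and open problems}

Interior regularity for the flat Cosserat membrane shell follows from its two
balance laws, Wirtinger's inequality, hole filling and linear Schauder theory.
The constitutive law for the stress enters only through \eqref{LR}. The form
$|\D R|^2$ of the curvature energy matters more: it makes the quantity
$\Omega_\nu$, whose mean is determined by the balance laws, the same one that
appears in $\partial_rR=\Omega_\nu R$. We have not addressed the questions
raised in \cite{GN} about general curvature energies, the case $\mu_c=0$, or
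boundary regularity. For curved reference configurations, interior smoothness
has been announced by Gastel and H\"usken \cite{GH}. It would be interesting to
know whether circular means suffice there as well.

\end{document}
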